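\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{Proof}{\noindent\textbf{Proof: }}{\hfill$\square$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathsf{gl}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\tn}{\otimes}

\title{Infinitesimal 2-braidings and splittings of configurations:\\
a short proof of the flatness of the Knizhnik-Zamolodchikov 2-connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cirio and Faria Martins that a coherent infinitesimal 2-braiding defines a flat and fake flat 2-connection on the configuration space of $n$ points of $\C$. We show that, when the points are split into two distant clusters, the 2-curvature vanishes because the 2-braiding between the clusters is pseudo-natural. Four such splittings detect the 2-curvature, which therefore never has to be expanded. As a corollary, we obtain the six categorified 4-term relations and their equivalence with flatness.
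\end{abstract}

\section*{Introduction}

An infinitesimal braiding in a linear symmetric monoidal category \cite{C} is a symmetric natural family of endomorphisms $r_{x,y}$ of $x\tn y$, additive in each variable. Write $r^{ab}$ for $r$ acting on the factors $a$ and $b$ of a tensor product. Naturality and additivity give the 4-term relations $[r^{ab},r^{ac}+r^{bc}]=0$. These express the flatness of the Knizhnik-Zamolodchikov (KZ) connection
$$A=\sum_{a<b}\w_{ab}\,r^{ab},\qquad \w_{ab}=\frac{dz_a-dz_b}{z_a-z_b},$$
on the space $\C(n)$ of $n$-tuples of distinct complex numbers.

In \cite{CFM3}, Cirio and Faria Martins replace the category by a 2-category, and $r$ by a pseudo-natural transformation $(r,T)$, called an infinitesimal 2-braiding. The 4-term relations then hold only up to 2-morphisms $P$ and $Q$, which are the coefficients of a 2-form
$$B=2\sum_{a<b<c}\w_{bc}\wedge\w_{ca}\,P^{abc}-2\sum_{a<b<c}\w_{ca}\wedge\w_{ab}\,Q^{abc}.$$
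Their main result \cite[Theorems 21--23]{CFM3} is that, if $(r,T)$ is coherent, the 2-connection $(A,B)$ is flat and fake flat, flatness being equivalent to six categorified 4-term relations. They first derive these relations one at a time from the axioms. They then expand the 2-curvature into 24 terms, record these in a $6\times 24$ matrix, and exhibit a $6\times6$ matrix which transforms its rows into the six relations.

In this paper we deduce flatness directly from the axioms. Split the points into two clusters, carrying objects $X$ and $Y$, and move the clusters far apart. All the forms $\w_{ab}$ joining the two clusters become a single form $\e$. The coefficient of $\e$ in $A$ is then $r_{X,Y}$, and its coefficient in $B$ is a multiple of $T$ applied to the connections of the two clusters. Hence the vanishing of the coefficient of $\e$ in the 2-curvature is the naturality of $T$, applied to the fake flatness equation of each cluster (Lemma \ref{vanish}). It is enough to treat four points, and there four splittings detect every 3-form which can occur (Lemma \ref{detect}). Coherence is needed for just one of them, the one whose clusters are interlaced. The six relations play no part in the proof, and are read off at the end. The only result that we quote is Arnold's description of the algebra generated by the $\w_{ab}$, which is used in \cite{CFM3} as well.

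\subsection*{Relation with previous work}

Flatness conditions for 2-connections of this shape were first found in \cite{CFM1,CFM2}. A different construction of two-dimensional holonomy for braids, based on Chen's formal homology connections, is due to Kohno \cite{Ko}. The description of $T$ as a homotopy obeying a Leibniz rule, which we adopt, is used systematically by Kemp, Laugwitz and Schenkel \cite{KLS} and by Kemp \cite{Ke1,Ke2}. In this language \cite[\S1]{Ke2} gives a short derivation of the six relations for coherent totally symmetric 2-braidings. That is the argument closest to ours, and it uses the same instances of pseudo-naturality. What we remove is the computation which links these relations to the 2-curvature.

The splitting maps are classical: they are cocompositions in the cohomology of the little disks operad \cite{Co,GJ}. The idea of examining the KZ connection where the points form clusters goes back at least to Drinfeld \cite{Dr}.

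\subsection*{Plan of the paper}

Section \ref{prel} recalls the definitions. The proof of flatness occupies subsections \ref{red} and \ref{split}, and the six relations are obtained in \ref{six}. Section \ref{sym} is a complement, on which the proof does not depend. It treats invariance under permutations, and one case of an axiom which is used in \cite{CFM3} without being displayed there (see Remark \ref{reading}).

\section{Preliminaries}\label{prel}

\subsection{Endomorphisms in a linear 2-category}

We work over $\C$ and compose from left to right. Let $\cC$ be a symmetric strict monoidal linear 2-category \cite[Definition 10]{CFM3}. Thus $\cC$ is enriched in Baez-Crans 2-vector spaces \cite{BC}, and it has a strict tensor product with a strictly natural involutive symmetry.

For an object $X$, let $\g(X)$ be the algebra of 1-morphisms $X\to X$, and let $\h(X)$ be the space of 2-morphisms with source $0\in\g(X)$. Whiskering makes $\h(X)$ a $\g(X)$-bimodule, and the target map $\partial\colon\h(X)\to\g(X)$ is a bimodule map. With the action $f\triangleright u=[f,u]=fu-uf$, this is the differential crossed module $\gl(X)$. If $f,f'\in\g(X)$, a 2-morphism $S\colon f\Rightarrow f'$ has an \emph{arrow part} $S-1_f\in\h(X)$, whose boundary is $f'-f$. Passing to arrow parts commutes with whiskering, and turns vertical composition into addition.

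Given objects $x_1,\dots,x_n$ and distinct indices $a_1,\dots,a_k$, an element $f$ of $\g$ or $\h$ of $x_{a_1}\tn\dots\tn x_{a_k}$ has an \emph{insertion} $f^{a_1\dots a_k}$ in $x_1\tn\dots\tn x_n$. It is obtained by tensoring with the remaining objects and conjugating by the symmetry. Insertion preserves products and $\partial$, and insertions with disjoint sets of indices commute.

\subsection{Strict infinitesimal 2-braidings}

A strict infinitesimal 2-braiding \cite[Definition 14]{CFM3} is a pseudo-natural transformation $(r,T)$ from $\tn$ to itself, subject to linearity conditions. We need the axioms only for endomorphisms, and we state them for arrow parts.

For objects $X,Y$ we are given $r=r_{X,Y}\in\g(X\tn Y)$. For $f\in\g(X)$ and $g\in\g(Y)$ we are given 2-morphisms $T_{(f,Y)}\colon rf\Rightarrow fr$ and $T_{(X,g)}\colon rg\Rightarrow gr$, where we write $f$ for $f\tn Y$ and $g$ for $X\tn g$. Their arrow parts define linear maps
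$$D=D_Y\colon\g(X)\to\h(X\tn Y),\qquad D'=D'_X\colon\g(Y)\to\h(X\tn Y).$$
For $f,f'\in\g(X)$ and $u\in\h(X)$ we have
\begin{equation}\label{nat}
\partial Df=[f,r],\qquad D(ff')=(Df)f'+f(Df'),\qquad D\partial u=[u,r],
\end{equation}
and likewise for $D'$. These three equations record the source and target of $T$, its compatibility with composition, and its naturality with respect to $u\colon0\Rightarrow\partial u$. The interchange law for $T$ is $(Df)g+f(D'g)=(D'g)f+g(Df)$, that is:
\begin{equation}\label{inter}
[f,D'g]=[g,Df].
\end{equation}
The additivity conditions are:
\begin{equation}\label{add}
\begin{aligned}
r_{X,Y\tn Z}&=r^{12}+r^{13},&\qquad D_{Y\tn Z}f&=(D_Yf)^{12}+(D_Zf)^{13},\\
r_{X\tn Y,Z}&=r^{13}+r^{23},& D'_{X\tn Y}g&=(D'_Xg)^{13}+(D'_Yg)^{23}.
\end{aligned}
\end{equation}
Put $P_{x,y,z}=D'_x(r_{y,z})$ and $Q_{x,y,z}=D_z(r_{x,y})$. We omit the objects from insertions, so that $Q^{abc}$ means $(Q_{x_a,x_b,x_c})^{abc}$. By \eqref{nat} and \eqref{add}:
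\begin{equation}\label{dPQ}
\partial P^{abc}=[r^{bc},r^{ab}+r^{ac}],\qquad \partial Q^{abc}=[r^{ab},r^{ac}+r^{bc}].
\end{equation}
The last condition is that $T$ disregards the tensor factors on which its argument does not act. We need it only in the following form, in $x_1\tn x_2\tn x_3\tn x_4$:
\begin{equation}\label{ins}
D_{x_4}(r^{ab})=Q^{ab4}\quad(1\le a<b\le3),\qquad D'_{x_1}(r^{ab})=P^{1ab}\quad(2\le a<b\le4).
\end{equation}

\begin{Definition}[Coherence]
Following \cite[Definition 17]{CFM3}, we call $(r,T)$ coherent if, for all objects $x_a,x_b,x_c$:
\begin{equation}\label{coh}
P^{bac}=-P^{abc}-Q^{abc}=Q^{acb}.
\end{equation}
\end{Definition}

\begin{Remark}\label{reading}
Definition 14 of \cite{CFM3} displays the last condition only for $D(f\tn y)$ and $D(y\tn f)$, but all of \eqref{ins} is used in \cite[\S2.4]{CFM3}. We take the definition as it is used there. It has to be read in this way, since Theorem 21 of \cite{CFM3} is otherwise false (Example \ref{ex}). For symmetric $r$, we show in Theorem \ref{narrow} that flatness holds with the displayed cases alone. Symmetry of $r$ is not assumed before Section \ref{sym}.
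\end{Remark}

\subsection{The Arnold algebra}

For a non-empty set $S\subset\{1,\dots,n\}$, let $\Lambda_S$ be the algebra of closed forms generated by the $\w_{ab}=\w_{ba}$ with $a,b\in S$. We omit the sign $\wedge$. By Arnold's theorem \cite{Ar}, $\Lambda_S$ is presented, as a graded commutative algebra, by the relations
\begin{equation}\label{arnold}
\w_{ab}\w_{bc}+\w_{bc}\w_{ca}+\w_{ca}\w_{ab}=0,
\end{equation}
and the monomials $\w_{a_1b_1}\cdots\w_{a_kb_k}$ with $a_i<b_i$ and $b_1<\dots<b_k$ form a basis. In particular, $\Lambda_S$ vanishes in degrees $\geq|S|$.

For vector-valued forms we put $[\mu f,\nu u]=\mu\nu\,[f,u]$, where $\mu$ and $\nu$ are scalar forms. The maps $\partial$, $D$ and $D'$ act on the coefficients.

\section{Flatness of the categorified Knizhnik-Zamolodchikov connection}

\subsection{Fake flatness and reduction to four points}\label{red}

Fix objects $x_1,\dots,x_n$. The KZ 2-connection, with values in $\gl(x_1\tn\dots\tn x_n)$, is
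\begin{equation}\label{AB}
A=\sum_{a<b}\w_{ab}\,r^{ab},\qquad B=2\sum_{a<b<c}\big(\w_{ab}\,Q^{abc}+\w_{bc}\,P^{abc}\big)\,\w_{ac}.
\end{equation}
These are the forms of the Introduction. Both are closed, so fake flatness means $\partial B=[A,A]$, and flatness means the vanishing of the 2-curvature $\cG=[A,B]$. (We keep the normalization of \cite{CFM3}. If the curvature is taken to be $dA+\frac12[A,A]$, then $B$ should be halved.) We write $A_S$ and $B_S$ for the sums \eqref{AB} restricted to indices in $S$.

\begin{Lemma}\label{fake}
We have $\partial B=[A,A]$.
\end{Lemma}
\begin{Proof}
Let $a<b<c$ and $U=\w_{ab}u^{ab}+\w_{ac}u^{ac}+\w_{bc}u^{bc}$, with arbitrary coefficients. Since $\w_{ab}\w_{bc}=\w_{ab}\w_{ac}-\w_{bc}\w_{ac}$, we have:
\begin{equation}\label{three}
\begin{split}
[A_{\{a,b,c\}},U]={}&\w_{ab}\w_{ac}\big([r^{ab},u^{ac}+u^{bc}]-[r^{ac}+r^{bc},u^{ab}]\big)\\
&+\w_{bc}\w_{ac}\big([r^{bc},u^{ab}+u^{ac}]-[r^{ab}+r^{ac},u^{bc}]\big).
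\end{split}
\end{equation}
For $U=A_{\{a,b,c\}}$ this equals $\partial B_{\{a,b,c\}}$, by \eqref{dPQ}. Now sum over all triples, noting that the terms of $[A,A]$ which involve two or four distinct indices are zero.
\end{Proof}

\begin{Lemma}\label{four}
We have $\cG=0$ if, and only if, $[A_S,B_S]=0$ for each set $S$ of four indices.
\end{Lemma}
\begin{Proof}
A term of $[A,B]$ involves three, four or five distinct indices. With three indices its 3-form is zero, and with five its commutator is zero. Hence $\cG=\sum_{|S|=4}[A_S,B_S]$. Each basis monomial of degree three in $\Lambda_S$ involves all of $S$, so different summands cannot cancel.
\end{Proof}

Each $[A_S,B_S]$ is an insertion of the 2-curvature of four objects. We therefore suppose that $n=4$.

\subsection{Splitting a configuration into two clusters}\label{split}

Let $I|J$ be a partition of $\{1,2,3,4\}$ into two non-empty sets, the clusters. Let $\Lambda[\e]$ be the exterior algebra on one generator of degree one. We define a map of graded commutative algebras by:
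$$\sigma_{I|J}\colon\Lambda_{\{1,2,3,4\}}\to\Lambda[\e]\tn\Lambda_I\tn\Lambda_J,\qquad
\w_{ab}\mapsto\begin{cases}\w_{ab}&\text{if $a,b$ are in the same cluster,}\\ \e&\text{otherwise.}\end{cases}$$
It respects \eqref{arnold}, because $\w_{ab}\e+\e\e+\e\w_{ab}=0$. We will use the four splittings
\begin{equation}\label{list}
123|4,\qquad 1|234,\qquad 12|34,\qquad 13|24.
\end{equation}

\begin{Lemma}\label{detect}
A 3-form $\Omega$ in $\Lambda_{\{1,2,3,4\}}$, with coefficients in any vector space, is zero if it is killed by the four splittings \eqref{list}.
\end{Lemma}
\begin{Proof}
In Arnold's basis, $\Omega=\sum_{i\le2,\,j\le3}\w_{12}\w_{i3}\w_{j4}\,c_{ij}$. Then:
\begin{align*}
\sigma_{1|234}\Omega&=\e\,\w_{23}(\w_{24}\,c_{22}+\w_{34}\,c_{23}),&
\sigma_{13|24}\Omega&=\e\,\w_{13}\w_{24}\,c_{12},\\
\sigma_{12|34}\Omega&=\w_{12}\,\e\,\w_{34}\,(c_{13}+c_{23}),&
\sigma_{123|4}\Omega&=\textstyle\sum_{i}\w_{12}\w_{i3}\,\e\,(c_{i1}+c_{i2}+c_{i3}).
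\end{align*}
The first line gives $c_{22}=c_{23}=c_{12}=0$. The second then gives $c_{13}=0$ and $c_{11}=c_{21}=0$.
\end{Proof}

Let us apply $\sigma=\sigma_{I|J}$ to the 2-connection. We get
$$\sigma A=A_I+A_J+\e\rho,\qquad \sigma B=B_I+B_J-2\e\,U.$$
Here $\rho$ is the sum of the $r^{ab}$ with $a<b$ in different clusters. By \eqref{AB}, each triple $a<b<c$ which meets both clusters contributes to $U$ the term
\begin{equation}\label{U}
\w_{bc}\,P^{abc},\qquad \w_{ac}\,(-P^{abc}-Q^{abc})\qquad\text{or}\qquad \w_{ab}\,Q^{abc},
\end{equation}
according as $a$, $b$ or $c$ is the index separated from the other two. Since $\Lambda_I\tn\Lambda_J$ vanishes in degree three, only the terms containing $\e$ survive in $\sigma\cG=[\sigma A,\sigma B]$:
\begin{equation}\label{sG}
\sigma\cG=\e\,\big([\rho,B_I+B_J]+2[A_I+A_J,U]\big).
\end{equation}

\begin{Lemma}\label{vanish}
The first three splittings in \eqref{list} kill $\cG$. If $(r,T)$ is coherent, so does the fourth.
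\end{Lemma}
\begin{Proof}
Let $X=\bigotimes_{i\in I}x_i$ and $Y=\bigotimes_{j\in J}x_j$, with factors in increasing order, and identify $X\tn Y$ with $x_1\tn\dots\tn x_4$ by the symmetry. By \eqref{add} and \eqref{ins}:
$$D_YA_I=\sum_{a<b\text{ in }I}\ \sum_{j\in J}\w_{ab}\,Q^{abj},\qquad
D'_XA_J=\sum_{a<b\text{ in }J}\ \sum_{i\in I}\w_{ab}\,P^{iab}.$$
Comparing with \eqref{U}, we find
$$U=DA_I+D'A_J.$$
Indeed, the middle case of \eqref{U} occurs only for $13|24$, where coherence turns its two occurrences into $\w_{13}Q^{132}$ and $\w_{24}P^{324}$.

We can now compute $2[A_I+A_J,U]$. The Leibniz rule, fake flatness and naturality give:
\begin{align*}
2[A_I,DA_I]&=D[A_I,A_I]=D\partial B_I=-[r_{X,Y},B_I],\\
2[A_J,D'A_J]&=D'[A_J,A_J]=D'\partial B_J=-[r_{X,Y},B_J].
\end{align*}
Since 1-forms anticommute, the interchange law \eqref{inter} gives $[A_I,D'A_J]+[A_J,DA_I]=0$. Therefore \eqref{sG} becomes
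$$\sigma\cG=\e\,[\rho-r_{X,Y},\,B_I+B_J].$$
For the first three splittings $\rho=r_{X,Y}$, by \eqref{add}. For the fourth $B_I=B_J=0$.
\end{Proof}

Lemmas \ref{fake}--\ref{vanish} together prove the main theorem. The case $x_1=\dots=x_n$ is \cite[Theorem 23]{CFM3}.

\begin{Theorem}\label{main}
Let $(r,T)$ be a coherent infinitesimal 2-braiding in a symmetric strict monoidal linear 2-category, and let $x_1,\dots,x_n$ be objects. The $\gl(x_1\tn\dots\tn x_n)$-valued 2-connection \eqref{AB} on $\C(n)$ is flat and fake flat.
\end{Theorem}

\subsection{Recovering the categorified 4-term relations}\label{six}

The six relations are the coefficients of \eqref{sG}. For $123|4$ we have $U=\sum_{a<b\le3}\w_{ab}Q^{ab4}$. By \eqref{three}, the equation $\sigma\cG=0$, written in the basis $\w_{23}\w_{13}$, $\w_{12}\w_{13}$, is:
\begin{align}
[r^{14}+r^{24}+r^{34},P^{123}]+[r^{23},Q^{124}+Q^{134}]-[r^{12}+r^{13},Q^{234}]&=0,\label{R1}\\
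[r^{14}+r^{24}+r^{34},Q^{123}]+[r^{12},Q^{134}+Q^{234}]-[r^{13}+r^{23},Q^{124}]&=0.\label{R2}
\end{align}
For $1|234$ we have $U=\sum_{2\le a<b}\w_{ab}P^{1ab}$, and we obtain:
\begin{align}
[r^{12}+r^{13}+r^{14},P^{234}]+[r^{34},P^{123}+P^{124}]-[r^{23}+r^{24},P^{134}]&=0,\label{R3}\\
[r^{12}+r^{13}+r^{14},Q^{234}]+[r^{23},P^{124}+P^{134}]-[r^{24}+r^{34},P^{123}]&=0.\label{R4}
\end{align}
The splittings $12|34$ and $13|24$ give one equation each:
\begin{align}
[r^{12},P^{134}+P^{234}]-[r^{34},Q^{123}+Q^{124}]&=0,\label{R5}\\
[r^{13},P^{124}-P^{234}-Q^{234}]-[r^{24},Q^{134}-P^{123}-Q^{123}]&=0.\label{R6}
\end{align}
Lemmas \ref{four} and \ref{detect} and formula \eqref{sG} use no property of $r$, $P$ and $Q$, except that terms with disjoint indices commute. We have thus proved the following, which contains \cite[Theorems 21 and 22]{CFM3} and the equivalence established in \cite[\S3]{CFM3}.

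\begin{Theorem}
Every infinitesimal 2-braiding satisfies \eqref{R1}--\eqref{R5}, and a coherent one also satisfies \eqref{R6}. Moreover, let $r^{ab}\in\g$ and $P^{abc},Q^{abc}\in\h$ be any elements of a differential crossed module $\h\to\g$, such that $r^{ab}$ annihilates $P^{cde}$ and $Q^{cde}$ when the five indices are distinct. Then the pair \eqref{AB} has zero 2-curvature if, and only if, \eqref{R1}--\eqref{R6} hold with each quadruple $a<b<c<d$ in place of $1,2,3,4$.
\end{Theorem}

\section{Complements on the symmetric case}\label{sym}

We call $r$ \emph{symmetric} if $r^{21}=r^{12}$ for all pairs of objects. This is one of the conditions for total symmetry \cite[Definition 18]{CFM3}. It is also implicit in \cite[\S2.2]{CFM3}, where the three 2-morphisms behind \eqref{coh} are given a common source and target.

\subsection{Invariance under permutations}

Comparing \eqref{coh} for $(a,b,c)$ with \eqref{coh} for $(b,a,c)$ and for $(a,c,b)$, we get:
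\begin{equation}\label{symPQ}
Q^{bac}=Q^{abc},\qquad P^{acb}=P^{abc}.
\end{equation}
Write $P=P^{abc}$ and $Q=Q^{abc}$. By \eqref{coh} and \eqref{symPQ}, exchanging $a$ with $b$, or $b$ with $c$, turns the summand $(\w_{ab}Q+\w_{bc}P)\w_{ac}$ of \eqref{AB} into
$$\big(\w_{ab}Q-\w_{ac}(P+Q)\big)\w_{bc}\qquad\text{or}\qquad\big(\w_{bc}P-\w_{ac}(P+Q)\big)\w_{ab}.$$
By \eqref{arnold}, both are equal to the original summand. This proves the next statement, which contains \cite[Theorem 24]{CFM3}. We have made no use of \eqref{ins}.

\begin{Theorem}\label{inv}
If $(r,T)$ is coherent and $r$ is symmetric, then $(A,B)$ is invariant under simultaneous permutations of the points and of the tensor factors.
\end{Theorem}

\subsection{The insertion condition}

Let us finally assume, instead of \eqref{ins}, only the two cases displayed in \cite[Definition 14]{CFM3}, namely $D_{x_4}r^{12}=Q^{124}$ and $D_{x_4}r^{23}=Q^{234}$. Put
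$$\alpha=D_{x_4}r^{13}-Q^{134}.$$
Apply $D_{x_4}$ to \eqref{dPQ}, with $(a,b,c)=(1,2,3)$, and use \eqref{nat}. We find that the left hand sides of \eqref{R1} and \eqref{R2} are $-[r^{23},\alpha]$ and $-[r^{12},\alpha]$, respectively. These need not vanish.

\begin{Example}\label{ex}
Take the non-negative integers as objects, with $m\tn p=m+p$ and only zero morphisms between distinct objects. Let $\g(m)=\h(m)=\C[S_m]$ and $\partial=0$, with the usual symmetry. Put
$$r_{m,p}=\sum_{i\le m<k\le m+p}(i\,k),\qquad D_pf=\Big[f,\sum_{i<j\le m<k\le m+p}(i\,j\,k)\Big],\qquad D'=0.$$
Equations \eqref{nat}--\eqref{add} hold, since $r_{m,p}$ commutes with $S_m\times S_p$ and the sum of 3-cycles commutes with $S_p$. If $f$ is tensored with an object on either side, the sum of the additional 3-cycles commutes with $f$, so the displayed conditions on $D(f\tn y)$ and $D(y\tn f)$ hold too. However
$$\alpha=[(13),(124)+(234)]=\pm\big((1243)+(1342)-(1324)-(1423)\big)$$
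does not commute with $r^{12}=(12)$. Hence \eqref{R2} fails.
\end{Example}

For a coherent 2-braiding, symmetry of $r$ can replace the missing cases of \eqref{ins}. We make no claim when both are dropped, a situation which the argument of \cite{CFM3} does not cover either.

\begin{Theorem}\label{narrow}
If $r$ is symmetric, Theorem \ref{main} remains true under the weaker assumption of this subsection.
\end{Theorem}
\begin{Proof}
Let $\alpha^{abcd}$ be the insertion of the element $\alpha$ formed from $(x_a,x_b,x_c,x_d)$, and let $(ab)$ in a superscript stand for the object $x_a\tn x_b$. By additivity of $r$:
$$Q^{(12)34}=Q^{134}+Q^{234}+\alpha^{1234},\qquad Q^{1(23)4}=Q^{124}+Q^{134}+\alpha^{1234}.$$
By \eqref{symPQ} we have $Q^{1(23)4}=Q^{(23)14}$, whence $\alpha^{1234}=\alpha^{2314}$. By \eqref{coh} and \eqref{add} we have $Q^{(12)34}+Q^{(12)43}=-P^{134}-P^{234}$, whence $\alpha^{1234}=-\alpha^{1243}$. These identities hold for every labelling, and the two permutations generate $S_4$. So $\alpha^{abcd}$ is alternating.

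The left hand side of \eqref{R2} is symmetric in the labels $1$ and $2$, whereas $[r^{12},\alpha^{1234}]$ is antisymmetric. Hence both vanish. Relabelling gives $[r^{23},\alpha^{1234}]=[r^{23},\alpha^{2314}]=0$, so \eqref{R1} holds as well. Thus $\sigma_{123|4}\cG=0$, and then $\sigma_{1|234}\cG=0$ by Theorem \ref{inv}. The proof of Theorem \ref{main} used \eqref{ins} only for these two splittings.
\end{Proof}

\end{document}
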